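\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\TT}{T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hardy}{H_{\mathrm{at}}^1(\mu)}

\title[Hardy-space unboundedness of the vertical Riesz transform]
{Hardy-space unboundedness of the vertical Riesz transform on homogeneous trees: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Liu's theorem that the vertical Riesz transform on a homogeneous tree with the canonical flow measure is unbounded on the atomic Hardy space. We obtain the logarithmic lower bound of that theorem with no additive loss and with a constant independent of the degree. The proof integrates the transform of an atom over tubes around a geodesic ray. By the flow condition, each integral reduces to a boundary sum of nonnegative terms, and an elementary Hardy inequality gives the result. No boundedness property of the Riesz transform is used.
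\end{abstract}

\maketitle

\section{Introduction}

The Euclidean Riesz transforms map the Hardy space $H^1(\R^n)$ boundedly into $L^1(\R^n)$, and even into $H^1(\R^n)$; see \cite{FS72}. On a homogeneous flow tree the first property survives and the second does not. The purpose of this note is to give a simple proof of this failure.

Let $\TT$ be the homogeneous tree of degree $q+1$, $q\ge2$, with graph distance $d$. Once an end is chosen, every vertex $x$ has one parent $p(x)$ and $q$ children. Given an origin $o$, the level $\ell$ and the canonical flow measure $\mu$ are determined by
\[
 \ell(o)=0,\qquad \ell(p(x))=\ell(x)+1,\qquad \mu(x)=q^{\ell(x)}.
\]
The flow gradient, the flow Laplacian and the vertical Riesz transform are
\[
 \nabla f=f-f\circ p,\qquad \LL=\tfrac12\nabla^*\nabla,\qquad \RR=\nabla\LL^{-1/2},
\]
with the adjoint taken in $L^2(\mu)$.

Hebisch and Steger \cite{HS03} showed that $\RR$ is of weak type $(1,1)$ and bounded on $L^p(\mu)$ for $1<p\le2$. The range $2<p<\infty$ is due to Levi, Martini, Santagati, Tabacco and Vallarino \cite{LMSTV23}. The atomic Hardy space $\hardy$ comes from \cite{ATV20,LSTV23}. The operator $\RR$ maps it into $L^1(\mu)$ but does not characterize it; see Santagati \cite[Theorem~1.2]{S22}. On the group $\R^2\rtimes\R^+$, a continuous counterpart of $\TT$, Sj\"ogren and Vallarino \cite{SV25} proved that the horizontal Riesz transforms preserve the atomic Hardy space.

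Recently Liu \cite[Theorem~1.1]{L26} showed that $\RR$ is unbounded on $\hardy$, by exhibiting atoms $a_h$ with $\|\RR a_h\|_{\hardy}\ge c_q\log h-C_q$. We prove this result in the following slightly stronger form, where $\|f\|_{\hardy}=+\infty$ if $f\notin\hardy$.

\begin{theorem}\label{Thm-main}
For all integers $q\ge2$ and $h\ge2$, there is a $(1,\infty)$-atom $a_h$ such that
\[
 \|\RR a_h\|_{\hardy}\ge\frac{\log h}{240}.
\]
In particular, $\RR$ has no bounded extension $\hardy\to\hardy$.
\end{theorem}

To our knowledge, the only earlier proof is that of \cite[Section~3]{L26}. It shows that $b=\log(1+d(\cdot,\gamma))$ belongs to $\mathrm{BMO}$, where $\gamma$ is the ray of ancestors of $o$, and pairs $\RR a_h$ with a truncation of $b$. The pairing is split into a main term and three error terms. Their treatment uses the $L^2$ boundedness of $\RR$, its $\hardy\to L^1(\mu)$ boundedness, and derivative estimates for the kernel of $\LL^{-1/2}$.

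We work instead with the potential $u=\LL^{-1/2}a_h$ and the tubes $\Gamma_j=\{x:d(x,\gamma)\le j\}$. The whole argument is the chain
\[
 12\,\|\RR a_h\|_{\hardy}
 \ge\sum_{j=1}^h\frac1j\int_{\Gamma_j}\nabla u\dd\mu
 =\sum_{j=1}^h\frac1j\int_{\Gamma_j\setminus\Gamma_{j-1}}u\dd\mu
 \ge\frac1{20}\sum_{j=1}^h\frac1j.
\]
The first inequality is checked on atoms by counting vertices, and the equality is the flow condition. The point is that $u$ is nonnegative on all of $\Gamma_h$, whereas $\RR a_h$ changes sign there. The subtree below $o$, which produces all three error terms in \cite{L26}, can therefore be discarded. Our only external input is the formula for the kernel of $\LL^{-1/2}$ from \cite{LMSTV23}, which is also used in \cite{L26}.

The atoms, the ray $\gamma$ and the evaluation of $u$ on the branches leaving $\gamma$ are taken from \cite{L26}. Our Hardy inequality \eqref{Ieq-Hardy} is modelled on the classical estimate $\int_0^\infty|\int_{-t}^tf|\,\frac{\mathrm dt}{t}\le C\|f\|_{H^1(\R)}$. It replaces Liu's $\mathrm{BMO}$ estimate and is closely related to it, since $-\sum_{j=1}^h j^{-1}\one_{\Gamma_j}$ agrees with a truncation of $b$ up to an additive constant and a bounded error. The new ingredients are the reduction to the boundaries of the tubes and the positivity of $u$ on them.

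Section~\ref{Sec-pre} fixes the notation and states the kernel formula, and Section~\ref{Sec-proof} contains the proof of Theorem~\ref{Thm-main}.

\section{Preliminaries}\label{Sec-pre}

\subsection{Layers and tubes}

We write $\int_Ef\dd\mu=\sum_{x\in E}f(x)\mu(x)$. The descendants of a vertex $y$ are arranged in the layers
\[
 S_t(y)=\{x\in\TT:p^t(x)=y\},\qquad t\ge0,
\]
and those with $t\ge1$ are called strict. The layer $S_t(y)$ has $q^t$ vertices of equal measure, and $\mu(S_t(y))=\mu(y)$. For $t=1$ this is the flow condition. The lowest common ancestor of $x$ and $y$ is denoted by $x\wedge y$.

Let $w_k=p^k(o)$ and $\gamma=\{w_k:k\ge0\}$. Since $p(\gamma)\subseteq\gamma$, the shortest path from a vertex to $\gamma$ runs through its successive ancestors. Hence
\begin{equation}\label{Def-tube}
 \Gamma_j=\{x:d(x,\gamma)\le j\}=\{x:p^j(x)\in\gamma\},\qquad j\ge0.
\end{equation}
As $\gamma$ meets each level at most once, $\Gamma_j$ has at most $q^j$ vertices on each level.

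\subsection{The atomic Hardy space}

We use the same definitions as \cite{S22,L26}. The admissible trapezoids are the singletons and the sets
\[
 R_{h'}^{h''}(y)=\bigcup_{h'\le t<h''}S_t(y),
\]
where $y\in\TT$ and $h',h''$ are positive integers with $2h'\le h''\le12h'$. A $(1,\infty)$-atom is a function of integral zero that is supported in an admissible trapezoid $R$ and bounded in modulus by $1/\mu(R)$. The elements of $\hardy$ are the $L^1(\mu)$-convergent sums $f=\sum_i\lambda_ia_i$, where the $a_i$ are atoms and $\sum_i|\lambda_i|<\infty$. The norm $\|f\|_{\hardy}$ is the infimum of $\sum_i|\lambda_i|$ over these representations.

\subsection{The potential kernel}

By \cite[Proposition~2.3 and Corollary~2.5]{LMSTV23}, the integral kernel of $\LL^{-1/2}$ with respect to $\mu$ is $q^{-(\ell(x)+\ell(y)+d(x,y))/2}A(d(x,y))$, where
\[
 A(n)=\sum_{i=0}^\infty q^{-i}\,\widetilde k_{\ZZ}(n+2i+1),\qquad
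 \widetilde k_{\ZZ}(n)=\frac{2\sqrt2}{\pi}\,\frac{n}{n^2-1/4}.
\]
Since $\ell(x)+\ell(y)+d(x,y)=2\ell(x\wedge y)$, for finitely supported $f$ this reads
\begin{equation}\label{For-kernel}
 \LL^{-1/2}f(x)=\sum_{y\in\TT}\frac{A(d(x,y))}{\mu(x\wedge y)}f(y)\mu(y).
\end{equation}
For $n\ge1$, the sequence $\widetilde k_{\ZZ}(n)$ decreases to $0$ and exceeds $4/(5n)$. Therefore
\begin{equation}\label{Est-A}
 A(n)\ \text{decreases to }0,\qquad A(n)\ge\frac4{5(n+1)}\quad\text{for }n\ge0.
\end{equation}
Nothing else about $A$ will be needed.

\section{The logarithmic lower bound in \texorpdfstring{$\hardy$}{H1}}\label{Sec-proof}

\begin{proof}[Proof of Theorem~\ref{Thm-main}]
\textbf{Step 1: a Hardy inequality for tubes.} We claim that
\begin{equation}\label{Ieq-Hardy}
 \sum_{j=1}^\infty\frac1j\left|\int_{\Gamma_j}f\dd\mu\right|\le12\,\|f\|_{\hardy},\qquad f\in\hardy.
\end{equation}
Each integral is a continuous functional on $L^1(\mu)$, so it suffices to bound the sum by $12$ when $f$ is an atom. Atoms supported in singletons vanish, so let $f$ be an atom associated with $R=R_{h'}^{h''}(y)$. Put $m=d(y,\gamma)+h'$.

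If $j\ge12m$, then $R\subseteq\Gamma_j$ and the integral is zero. The terms with $m\le j<12m$ are each at most $1/m$, so they contribute at most $11$. For $1\le j<m$ we have
\[
 \left|\int_{\Gamma_j}f\dd\mu\right|\le\frac{\mu(R\cap\Gamma_j)}{\mu(R)}\le q^{j-m}.
\]
Indeed, if $y\notin\gamma$, then $d(x,\gamma)=d(x,y)+d(y,\gamma)\ge m$ for $x\in R$, and $R\cap\Gamma_j$ is empty. If $y\in\gamma$, then $m=h'$, so each layer of $R$ has at least $q^m$ vertices, of which at most $q^j$ lie in $\Gamma_j$. Since $\sum_{j<m}q^{j-m}\le1$, the claim follows.

\medskip
\textbf{Step 2: positivity of the potential.} Let $P=R_h^{2h}(o)$ and
\[
 a_h=\frac1{2h}\bigl(\one_{R_h^{2h}(o)}-\one_{R_{2h}^{3h}(o)}\bigr)
    =\frac1{2h}\sum_{y\in P}\bigl(\one_{\{y\}}-\one_{S_h(y)}\bigr),
\]
where $R_{2h}^{3h}(o)=R_h^{3h}(o)\setminus P$. This function has integral zero and is supported in the admissible trapezoid $R_h^{3h}(o)$, of measure $2h$. Thus it is an atom. Set $u=\LL^{-1/2}a_h$.

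Let $x\in\Gamma_h$ and $y\in P$. The strict descendants of $y$ are at distance greater than $h$ from $\gamma$, so $x$ is not one of them. Hence every $z\in S_h(y)$ satisfies $x\wedge z=x\wedge y$ and $d(x,z)=d(x,y)+h$. Since $\mu(S_h(y))=\mu(y)$ and $A$ is decreasing, \eqref{For-kernel} gives
\begin{equation}\label{For-u}
 u(x)=\frac1{2h}\sum_{y\in P}\frac{A(d(x,y))-A(d(x,y)+h)}{\mu(x\wedge y)}\,\mu(y)\ge0,
 \qquad x\in\Gamma_h.
\end{equation}

\medskip
\textbf{Step 3: integration over tubes.} Fix $0\le j\le h$. The set $V_j=\{x:d(x,\gamma)=j\}$ is the disjoint union of the finite set $S_j(o)$ and the sets
\[
 E_{k,j}=\{x\in S_j(w_k):x\wedge o=w_k\},\qquad k\ge1.
\]
We have $E_{k,0}=\{w_k\}$, and $E_{k,j}=S_j(w_k)\setminus S_{j-1}(w_{k-1})$ for $j\ge1$. Thus $\mu(E_{k,j})=\theta_j\mu(w_k)$, where $\theta_0=1$ and $\theta_j=1-1/q\ge1/2$ for $j\ge1$.

If $x\in E_{k,j}$ and $y\in S_t(o)$, then $x\wedge y=w_k$ and $d(x,y)=j+k+t$. We insert this in \eqref{For-u} and use $\mu(S_t(o))=1$. The sum over $k$ telescopes because $A(n)\to0$, and we get
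\begin{align*}
 \int_{V_j\setminus S_j(o)}u\dd\mu
 &=\frac{\theta_j}{2h}\sum_{t=h}^{2h-1}\sum_{k=1}^\infty\bigl[A(j+k+t)-A(j+k+t+h)\bigr]\\
 &=\frac{\theta_j}{2h}\sum_{t=h}^{2h-1}\sum_{k=1}^{h}A(j+k+t).
\end{align*}
In particular, the nonnegative function $u$ is integrable on $\Gamma_h=V_0\cup\dots\cup V_h$. In the last sum $j+k+t\le4h-1$, so by \eqref{Est-A} each of its $h^2$ terms is at least $1/(5h)$. As $u\ge0$ on $S_j(o)$ as well, it follows that
\[
 \int_{V_j}u\dd\mu\ge\frac1{4h}\cdot h^2\cdot\frac1{5h}=\frac1{20}.
\]

Now let $1\le j\le h$. By \eqref{Def-tube} we have $\Gamma_j=p^{-1}(\Gamma_{j-1})$, so the flow condition gives $\int_{\Gamma_j}u\circ p\dd\mu=\int_{\Gamma_{j-1}}u\dd\mu$. Since $\RR a_h=u-u\circ p$,
\[
 \int_{\Gamma_j}\RR a_h\dd\mu
 =\int_{\Gamma_j}u\dd\mu-\int_{\Gamma_{j-1}}u\dd\mu
 =\int_{V_j}u\dd\mu\ge\frac1{20}.
\]
If $\RR a_h\notin\hardy$, the asserted bound holds by convention. Otherwise \eqref{Ieq-Hardy} yields
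\[
 \|\RR a_h\|_{\hardy}\ge\frac1{240}\sum_{j=1}^h\frac1j\ge\frac{\log h}{240}.
\]
As $\|a_h\|_{\hardy}\le1$ for every $h$, the operator $\RR$ is not bounded on $\hardy$.
\end{proof}

\end{document}
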